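\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the Impossibilities for\\ Obviously Strategy-Proof Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ron [SODA'24] proved that deterministic obviously strategy-proof auctions with $m$ items and $n$ bidders cannot approximate the optimal welfare within a factor smaller than $\min\{m,n\}$, even if the bidders are all additive or all unit-demand. We give a one-page proof that covers both classes at once, under the same assumptions of individual rationality and no-negative-transfers. The new ingredient is a valuation that places a tiny value on one item and a large value on another. With it, the original case analysis gives way to a single question: can a certain bidder obtain a certain item for a payment of at most $1$?
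\end{abstract}

\section{Introduction}
Suppose that one item is for sale and its price rises until a single bidder remains. A bidder needs no theory about her opponents to play well. As long as the price is below her value, the worst that can happen if she stays is no worse than the best that can happen if she leaves. Li \cite{Li17} named mechanisms in which every decision is this easy \emph{obviously strategy-proof}.

With $m$ items and $n$ bidders, one can sell all the items in this way as a single lot, and obtain a $\min\{m,n\}$ approximation to the optimal welfare. Can an obviously strategy-proof mechanism do better? Bade and Gonczarowski \cite{BG17} ruled out exact optimality for additive bidders when losers pay nothing. Ron \cite{Ron24} then ruled out any improvement at all by deterministic mechanisms, both for additive bidders and for unit-demand bidders. Ron and Schoepflin \cite{RS25} showed that randomization yields constant approximations for these classes. They also proved a lower bound of $8/7$ for randomized mechanisms, using a construction similar to Ron's and a larger case analysis. To our knowledge, the original proof of the deterministic bound is the only one available.

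\subsection*{Our Results}
We give a simpler proof of the main result of \cite{Ron24}, stated there as Theorems 1.1 and 1.3. A valuation $v$ is \emph{additive} if the value of a bundle is the sum of the values of its items, and \emph{unit-demand} if it is their maximum.

\begin{theorem}[Ron \cite{Ron24}]\label{thm-main}
Let $m,n\ge 2$ and $k=\min\{m,n\}$, and suppose that the bidders are all additive or all unit-demand. Then every deterministic obviously strategy-proof mechanism that satisfies individual rationality and no-negative-transfers obtains welfare at most $\OPT/k$ on some valuation profile with optimal welfare $\OPT>0$.
\end{theorem}

Our proof uses only the item values $0,1,2,3k^2,4k^3$, and applies to every domain that contains the additive or the unit-demand valuations with these item values. In particular, it applies to gross substitutes, submodular, fractionally subadditive, subadditive and arbitrary monotone valuations. It places no limit on computation or communication.

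\subsection*{Comparison with the Original Proof}
The outline of our argument is due to Ron. We find two bidders who win simultaneously when all values are small, restrict each of them to a few valuations, and show that neither can be the first to reveal anything. (Arguments about the first mover appear earlier, e.g., in \cite{AG18,BG17}.) Two further devices are also hers: bounding a price by means of an auxiliary valuation, and confronting a bidder who values two items with a rival who must win one of them.

What is new is the choice of valuations. Each of the two bidders has an item of her \emph{own}, the one that she wins when all values are small. In \cite{Ron24}, one valuation is nearly indifferent between the bidder's own item and her rival's. Another wants only the rival's item, and serves to make it expensive for the rival. Tying the latter valuation to the rest requires price bounds for both items. Altogether, the proof uses four valuations per bidder and three auxiliary ones, an eight-part lemma on allocations and payments, and five claims arranged in two cases. It is written once for each class.

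We replace these two valuations by one that has a \emph{tiny} value for the bidder's own item and a \emph{large} value for the rival's. The large value makes the rival's item expensive for the rival, and the tiny value ties this valuation to the rest. As a result, we never have to bound the price of the second item. We need three valuations per bidder, one auxiliary valuation and two short claims, and the argument is the same for both classes.

\subsection*{Open Questions}
If additive bidders have only two possible positive item values, an obviously strategy-proof mechanism can maximize the welfare \cite[Theorem 1.4]{Ron24}. Our proof shows that four positive values already force the ratio $\min\{m,n\}$. It does not determine what happens with three.

\subsection*{Structure of the Paper}
Section \ref{sec-prelim} describes the model, and Section \ref{sec-proof} proves Theorem \ref{thm-main}. Ron's additional impossibilities for single-minded bidders already have a short proof. Appendix \ref{app-sm} records it in our notation, and nothing else depends on it.

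\section{Preliminaries and Basic Observations}\label{sec-prelim}
We use the model of \cite{Ron24}. Each bidder $i$ has a private valuation $v_i$ from a domain $V_i$, with $v_i(\emptyset)=0$. Her \emph{utility} is the value of her bundle less her payment. A \emph{mechanism} is a rooted tree. At each internal vertex one bidder sends a public message, which selects a child, and each leaf carries an \emph{outcome}, that is, an allocation and payments. A \emph{behavior} of a bidder chooses a message at each of her vertices, and a profile of behaviors determines a path from the root to a leaf.

The mechanism comes with \emph{strategies} $\mathcal S_1,\ldots,\mathcal S_n$, where $\mathcal S_i$ assigns a behavior to each $v_i\in V_i$. The path and the outcome of a valuation profile $v=(v_1,\ldots,v_n)$ are those of $(\mathcal S_1(v_1),\ldots,\mathcal S_n(v_n))$. \emph{Individual rationality} means that all utilities are nonnegative at every valuation profile, and \emph{no-negative-transfers} means the same for payments. The \emph{welfare} of an allocation is the sum of the bidders' values for their bundles, and $\OPT$ is its maximum over all allocations.

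\subsubsection*{Obviously Strategy-Proof Mechanisms}
\begin{definition}[\cite{Li17}]\label{def-osp}
A mechanism is \emph{obviously strategy-proof} if the following holds for every bidder $i$, valuation $v_i\in V_i$ and vertex $u$ of bidder $i$. Take any two behavior profiles whose paths visit $u$, such that bidder $i$ follows $\mathcal S_i(v_i)$ in the first and sends a different message at $u$ in the second. Then her utility under $v_i$ is at least as high in the first as in the second.
\end{definition}

We say that bidder $i$ at the valuation profile $v$ \emph{envies} the valuation profile $v'$ if, under $v_i$, the outcome of $v'$ gives her strictly higher utility than the outcome of $v$. We need two standard consequences of the definition.

\begin{lemma}\label{lemma-osp}
Every obviously strategy-proof mechanism has the following properties.
\begin{enumerate}
\item If $v$ and $v'$ differ only in the valuation of bidder $i$, then bidder $i$ at $v$ does not envy $v'$.
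\item Let $\mathcal V=\mathcal V_1\times\cdots\times\mathcal V_n$ be a finite set of valuation profiles on which the outcome is not constant. Then there are a bidder $i$ and a non-constant function $\mu$ on $\mathcal V_i$ such that for all $v,v'\in\mathcal V$:
\begin{equation}\label{eq-envy}
\text{if bidder $i$ at $v$ envies $v'$, then } \mu(v_i)=\mu(v_i').
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, the two paths either coincide or separate at a vertex of bidder $i$, where Definition \ref{def-osp} applies. For part 2, let $u$ be the last vertex common to the paths of all the profiles in $\mathcal V$. It is not a leaf, because the outcome is not constant. Let $i$ be the bidder who speaks at $u$, and let $\mu(v_i)$ be the message that $\mathcal S_i(v_i)$ sends there. Then $\mu$ is non-constant by the choice of $u$, and Definition \ref{def-osp} gives \eqref{eq-envy}.
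\end{proof}

\section{The Impossibility for Additive and Unit-Demand Bidders: Proof of Theorem \ref{thm-main}}\label{sec-proof}
Suppose that a mechanism as in the theorem obtains welfare greater than $\OPT/k$ whenever $\OPT>0$.

Name the items $e_1,\ldots,e_m$. In the \emph{base profile}, each bidder $i$ has value $1$ for $e_{\min\{i,k\}}$ and $0$ for every other item. Here $\OPT=k$, so the welfare exceeds $1$, and two bidders win the items they want. Rename the bidders and the items so that these are bidders $1$ and $2$, who want $e_1$ and $e_2$ respectively. All other bidders keep their base valuations from now on. Together they contribute at most $k$ to the welfare of any allocation.

For bidder $i\in\{1,2\}$, define four valuations of the given class by the table below. All other items have value $0$.
\[
\begin{array}{l|cccc}
 & L\ \text{(low)} & B\ \text{(both)} & H\ \text{(high)} & L'\ \text{(auxiliary)}\\ \hline
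\text{her own item } e_i & 1 & 2 & 4k^3 & 2\\
\text{her rival's item } e_{3-i} & 0 & 3k^2 & 0 & 0
\end{array}
\]
We write a profile as the pair of valuations of bidders $1$ and $2$, so the base profile is $(L,L)$. Since $k\ge2$, the welfare guarantee implies:
\begin{itemize}
\item[(a)] \emph{Bidder $1$ does not win $e_1$ at $(L,B)$ or at $(L',B)$.} Otherwise the welfare is at most $2+2+k\le 3k$, while $\OPT\ge 3k^2$.
\item[(b)] \emph{Bidder $1$ does not win $e_2$ at $(B,H)$.} Otherwise the welfare is at most $(2+3k^2)+0+k\le 4k^2$, while $\OPT\ge 4k^3$.
\end{itemize}

By (a), the outcomes of $(L,L)$ and $(L,B)$ differ, so part 2 of Lemma \ref{lemma-osp} applies to $\mathcal V=\{L,B,H\}^2$. The bidder it provides is $1$ or $2$, as the others have only one valuation each. The construction is symmetric in these two bidders, so we may assume that it is bidder $1$. We thus have a non-constant function $\mu$ on $\{L,B,H\}$ that satisfies \eqref{eq-envy} with $i=1$.

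Call a profile \emph{cheap} if bidder $1$ receives a bundle containing $e_1$ and her total payment is at most $1$. By individual rationality, $(L,L)$ is cheap.

\begin{claim}\label{claim-high}
If $(v_1,v_2)\in\mathcal V$ is cheap, then $\mu(v_1)=\mu(H)$.
\end{claim}
\begin{claim}\label{claim-both}
If $\mu(B)\ne\mu(L)$, then $(B,H)$ is cheap.
\end{claim}

The theorem follows from these claims. Claim \ref{claim-high} gives $\mu(L)=\mu(H)$. As $\mu$ is non-constant, $\mu(B)$ differs from both. But then $(B,H)$ is cheap by Claim \ref{claim-both}, so $\mu(B)=\mu(H)$ by Claim \ref{claim-high}, a contradiction.

\begin{proof}[Proof of Claim \ref{claim-high}]
At $(L',B)$, bidder $1$ has utility at most $0$, by (a) and no-negative-transfers. She therefore envies every cheap profile, whose outcome would give her at least $2-1$. By part 1 of Lemma \ref{lemma-osp} she does not envy $(H,B)$, so $(H,B)$ is not cheap.

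Hence, at $(H,B)$, bidder $1$ either misses $e_1$ and has utility at most $0$, or pays more than $1$. Either way her utility is less than $4k^3-1$, whereas the outcome of the cheap profile $(v_1,v_2)$ would give her at least $4k^3-1$. So she envies $(v_1,v_2)$, and \eqref{eq-envy} gives $\mu(H)=\mu(v_1)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim-both}]
By \eqref{eq-envy}, bidder $1$ at $(B,H)$ does not envy the cheap profile $(L,L)$, so her utility at $(B,H)$ is at least $2-1=1$. By (b), her bundle there is worth $2$ if it contains $e_1$, and $0$ otherwise. Since her payment is nonnegative, she must win $e_1$ and pay at most $1$.
\end{proof}

\appendix
\section{The Impossibilities for Unknown Single-Minded Bidders}\label{app-sm}
An \emph{unknown single-minded} bidder has a private demand and a private value. She gets this value if her bundle covers her demand, and $0$ otherwise. The demand is a set of items in a combinatorial auction, and a number of identical items in a multi-unit auction. Apart from the constants, the following proof is Ron's.

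\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{Ron24}}]
The conclusion of Theorem \ref{thm-main} also holds for unknown single-minded bidders, in combinatorial auctions and in multi-unit auctions.
\end{theorem}
\begin{proof}
Suppose otherwise. Choose the base profile $(L,L)$ and bidders $1$ and $2$ as in Section \ref{sec-proof}. In the multi-unit case, every base valuation demands one item and has value $1$, so again $\OPT=k$. For each of the two bidders, let $W$ have the same demand as $L$ and value $k^2+1$. Let $G$ and $G'$ demand all the items, with values $2k^3$ and $k^2$ respectively.

At $(G',L)$, bidder $1$ wins everything, as otherwise the welfare is at most $k\le\OPT/k$. By individual rationality she pays at most $k^2$. By part 1 of Lemma \ref{lemma-osp}, her utility at $(G,L)$ is then at least $2k^3-k^2>0$, so there too she wins everything and pays at most $k^2$. At $(W,G)$, bidder $2$ wins everything, as otherwise the welfare is at most $k^2+1+k\le 2k^2\le\OPT/k$.

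The outcome is therefore not constant on $\{L,W,G\}^2$. Apply part 2 of Lemma \ref{lemma-osp}, where by symmetry $i=1$. At $(W,G)$, bidder $1$ has utility at most $0$. She envies both $(L,L)$ and $(G,L)$, which cover her demand for a payment of at most $k^2$. Thus $\mu(W)=\mu(L)=\mu(G)$, a contradiction.
\end{proof}

\end{document}
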